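# Classical capacity of multimode bosonic channels affected by phase noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a term that vanishes at high energy, the classical capacity of a quantum channel in which $M$ bosonic modes undergo loss or amplification, thermal noise, and a common random phase rotation. The phase may be any stationary process with finite differential entropy rate, and the converse allows arbitrary entanglement across channel uses. At mean photon number $E$, the capacity is $(M-\frac12)\log E$ plus an explicit constant. Amplitude-squeezed Gaussian states attain it. Coherent states, which are optimal without phase noise, lose an explicit amount that does not depend on the phase statistics. For independent uniform phases, we also obtain a single-letter formula at every energy when the Gaussian part of the channel is quantum limited or entanglement breaking. For $M=1$, entanglement assistance brings no gain at high energy.

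## I. Introduction

The highest rate that an optical link can support, over all transmitters and receivers allowed by quantum mechanics, is the classical capacity of a bosonic channel. When the only impairments are loss, amplification and thermal noise, the channel is Gaussian. Its capacity is then known, and coherent states achieve it [1], [2]. Real links also suffer from *phase noise*, caused by laser linewidth and fluctuations of the optical path. Phase noise makes the channel non-Gaussian, and the results of [1], [2] no longer give its capacity.

Without loss, the problem is well understood. Photon-number states pass through unchanged, and Lami and Wilde [3] found the quantum and private capacities. Much less is known when loss and phase noise act together. Quantum communication over this *loss–dephasing* channel is studied in [4], [5]. Zhuang [6] gave lower bounds on entanglement-assisted and quantum rates when several modes share a uniformly distributed phase. The work closest to ours is that of Fanizza *et al.* [7] on classical communication without a phase reference. They used Haar-random interferometers for encoding, bounded the best coherent-state rate, and showed that squeezing can improve on it. For one mode with a uniform phase, the problem reduces to a classical photon-counting channel [8], whose coherent-state version under pure loss is the Poisson channel [9]. Outside this classical case, we know of no matching upper and lower bounds on the classical capacity, even at high energy.

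For radio channels, the high-SNR theory is more complete. Lapidoth [10] treated a single antenna with stationary phase noise, using the duality approach of [11]; see also [12]. Durisi *et al.* [13], [14] treated $M$ antennas driven by a common oscillator. The converse in [14] has three steps:

1. The phase process is replaced by independent uniform phases, at a price of $\log 2\pi$ minus its entropy rate.
2. The resulting memoryless channel is bounded by duality, with an isotropic output distribution.
3. Inputs of bounded energy are shown to be irrelevant at high SNR.

### Contributions

We carry this method over to the quantum channel and obtain its capacity up to $o(1)$ (Theorem 2). The result holds for every number of modes, every phase-insensitive Gaussian channel other than the identity, and every stationary phase process with finite entropy rate.

The new obstacle is the conditional output entropy. It can be computed directly for a radio channel, whereas here it must be bounded over all entangled inputs. The minimum-entropy theorem of [2] is insufficient, because it misses the $\frac12\log E$ contributed by photon-number fluctuations. We instead condition on the numbers of photons lost and gained. This turns the channel into a product of cloning maps, to which theorems of Lieb and Solovej [15] and Shor [16] apply.

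The same argument gives bounds at every energy (Theorem 1), which coincide in the cases listed in Corollary 1. We also determine the best coherent-state rate and, for one mode, the entanglement-assisted capacity, both up to $o(1)$. An exact finite-energy formula in the remaining cases is left open.

## II. System Model

### A. The input-output relation

One channel use consists of $M$ modes with annihilation operators $a_1,\dots,a_M$ and total photon number $\hat N=\sum_i a_i^\dagger a_i$. The eigenspace $\mathcal V_n$ of $\hat N$ with eigenvalue $n$ has projector $\Pi_n$ and dimension $d_n=\binom{n+M-1}{M-1}$.

Each mode passes through the Gaussian channel that maps the coherent state $|z\rangle$ to a thermal state of mean photon number $\nu$, displaced by $\sqrt\tau z$. Here $\tau>0$ and $\nu\ge\max\{0,\tau-1\}$. We exclude the identity channel $(\tau,\nu)=(1,0)$, so that
$$\kappa\triangleq 2\nu+1-\tau>0 .$$
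Let $\Phi$ be the resulting $M$-mode channel. It commutes with all passive unitaries, that is, with the action of $U(M)$ on the modes. Over $L$ uses, the channel is
$$\mathcal N_L(\rho)=\mathbb E\big[U_\theta\,\Phi^{\otimes L}(\rho)\,U_\theta^\dagger\big],\qquad U_\theta=\bigotimes_{k=1}^L e^{j\theta_k\hat N}.\tag{1}$$

The phase process $\{\theta_k\}$ takes values in $[0,2\pi)$, is unknown to both terminals, and is stationary with differential entropy rate $h_\theta>-\infty$. Set $\gamma\triangleq\log 2\pi-h_\theta$, and let $Q_L$ be the uniform law on $[0,2\pi)^L$. Since $h(\theta^L)/L$ decreases to $h_\theta$,
$$\tfrac1L D(P_{\theta^L}\|Q_L)\le\gamma,\qquad \lim_{L\to\infty}\tfrac1L D(P_{\theta^L}\|Q_L)=\gamma.\tag{2}$$

Independent uniform phases give $\gamma=0$, as in the models of [6], [7]. For $M=1$ and i.i.d. phases, (1) includes the loss–dephasing channel. For Wiener phase noise, $\theta_{k+1}=\theta_k+\Delta_k$ modulo $2\pi$, with a uniform initial phase and i.i.d. wrapped Gaussian increments, and $h_\theta=h(\Delta_1)$.

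Logarithms are natural, $S(\cdot)$ is the von Neumann entropy, and $g(x)=(x+1)\log(x+1)-x\log x$.

### B. Photon statistics

The channel $\Phi$ is a pure loss of transmissivity $\eta=\tau/G$, followed by a quantum-limited amplifier of gain $G=1+\nu$ [2]. With multi-indices $r\in\mathbb N_0^M$, the two stages have Kraus operators [18]
$$(1-\eta)^{|r|/2}\eta^{\hat N/2}\frac{a^r}{\sqrt{r!}},\qquad G^{-M/2}(1-G^{-1})^{|r|/2}\frac{(a^\dagger)^r}{\sqrt{r!}}G^{-\hat N/2}.\tag{3}$$
Vandermonde's convolution, applied in the Fock basis, shows that on $\mathcal V_n$
$$\sum_{|r|=\ell}\frac{(a^\dagger)^ra^r}{r!}=\binom n\ell,\qquad \sum_{|r|=\ell}\frac{a^r(a^\dagger)^r}{r!}=\binom{n+M+\ell-1}{\ell}.$$
Grouping (3) by $|r|$ therefore gives, for operators on $\mathcal V_n$,
$$\Phi=\sum_{m,N}W(m,N|n)\;\mathcal K_{m,N}\circ\mathcal T_{n,m}.\tag{4}$$
Here $\mathcal T_{n,m}$ maps $\mathcal V_n$ to $\mathcal V_m$, and $\mathcal K_{m,N}$ maps $\mathcal V_m$ to $\mathcal V_N$. Both are channels:
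$$\mathcal T_{n,m}(\rho)=\binom nm^{-1}\sum_{|r|=n-m}\frac{a^r\rho\,(a^\dagger)^r}{r!},\tag{5}$$
$$\mathcal K_{m,N}(\rho)=\binom{N+M-1}{N-m}^{-1}\sum_{|r|=N-m}\frac{(a^\dagger)^r\rho\,a^r}{r!}.\tag{6}$$
The weights are
$$W(m,N|n)=\binom nm\eta^m(1-\eta)^{n-m}\binom{N+M-1}{N-m}\frac{(1-G^{-1})^{N-m}}{G^{m+M}}.\tag{7}$$
Thus $m$ photons survive the loss and $N$ photons arrive. Their law depends on the input only through $n$, and $\mathbb E[N|n]=\tau n+M\nu$.

Let $e_n$ be the state with $n$ photons in mode 1 and vacuum in the other modes. The output $\Phi(e_n)$ is diagonal in the Fock basis, with occupation numbers $N_1$ and $J=(J_2,\dots,J_M)$. They are generated as follows:

- $m$ is binomial with parameters $(n,\eta)$;
- $N_1-m$ is a sum of $m+1$ geometric variables;
- $J_2,\dots,J_M$ are further geometric variables.

All the geometric variables are independent and have mean $\nu$, and $N=N_1+|J|$. Moreover, $\mathcal T_{n,m}(e_n)=e_m$, and $\mathcal K_{m,N}(e_m)$ gives the basis vector $|N_1,J\rangle$ the weight
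$$\binom{N_1}{m}\Big/\binom{N+M-1}{N-m}.\tag{8}$$
With all entropies evaluated at the fixed value $n$, define
$$S_n\triangleq S(\Phi(e_n))=H(N_1|n)+(M-1)g(\nu)=H(N|n)+H(J|N,n),\tag{9}$$
$$\delta_n\triangleq\begin{cases}I(J;m|N,n),&\nu<\tau,\\0,&\nu\ge\tau.\end{cases}\tag{10}$$

### C. Channel Capacity

For an ensemble $\{\rho_x\}$, possibly continuous, let $\sigma_x=\mathcal N_L(\rho_x)$ and $\bar\sigma=\mathbb E\,\sigma_x$. The Holevo information is $\chi=S(\bar\sigma)-\mathbb E\,S(\sigma_x)$. We study
$$C(E)=\limsup_{L\to\infty}\frac1L\sup\chi,\tag{11}$$
where the supremum is over ensembles with mean total photon number at most $LE$. This constraint makes the output entropies finite. Restricting the $\rho_x$ to products of coherent states defines $C_{\rm coh}(E)$. All our lower bounds also hold with $\liminf$ in (11).

By Holevo's bound, no code can exceed $C(E)$. For i.i.d. phases, the constrained coding theorem [19] shows that $C(E)$ is achievable. The same is true for Wiener phase noise. Indeed, if the transmitter rotates each block of $L$ uses by an independent uniform phase, the blocks see independent copies of $\mathcal N_L$. For other stationary processes, we take (11) as the definition of capacity.

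## III. The Unassisted Case

### A. Capacity Bounds

Write $S_{\min}$ for the minimum output entropy of a channel. We use two published results.

**Fact A** (Lieb and Solovej [15]). For every state $\rho$ on $\mathcal V_m$, the spectrum of $\mathcal K_{m,N}(\rho)$ is majorized by that of $\mathcal K_{m,N}(e_m)$.

The map (6) is the universal cloner. It is proportional to $P_{\rm sym}(\rho\otimes I^{\otimes(N-m)})P_{\rm sym}$, where $P_{\rm sym}$ projects onto the symmetric subspace of $(\mathbb C^M)^{\otimes N}$.

**Fact B** (Shor [16]). If $\Lambda$ and $\Lambda'$ are finite-dimensional channels and $\Lambda$ is entanglement breaking (measure-and-prepare), then $S_{\min}(\Lambda\otimes\Lambda')=S_{\min}(\Lambda)+S_{\min}(\Lambda')$.

The next lemma controls entangled inputs. Its last step passes to a complementary channel, as is done in [2] for amplifiers and in [17] for qubit cloners.

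**Lemma 1.** *Every state $\rho$ on $\mathcal V_{n_1}\otimes\dots\otimes\mathcal V_{n_L}$ satisfies*
$$S\big(\Phi^{\otimes L}(\rho)\big)\ge\sum_{k=1}^L(S_{n_k}-\delta_{n_k}).\tag{12}$$
*For $L=1$, the term $\delta_{n_1}$ can be omitted.*

*Proof.* Let $\Lambda_{n,N}=\sum_m W(m|N,n)\,\mathcal K_{m,N}\circ\mathcal T_{n,m}$. By (4), the output counts at different times are independent. Outputs with different count sequences have orthogonal supports. Hence
$$S\big(\Phi^{\otimes L}(\rho)\big)=\sum_kH(N^{(k)}|n_k)+\mathbb E\,S\Big(\big(\textstyle\bigotimes_k\Lambda_{n_k,N^{(k)}}\big)(\rho)\Big),\tag{13}$$
where $N^{(k)}$ is the output count at time $k$.

*One channel use.* The sum of the $i$ largest eigenvalues is a convex function of a Hermitian matrix. By Fact A, this sum for $\Lambda_{n,N}(\rho)$ is at most the average over $m$ of the corresponding sums for $\mathcal K_{m,N}(e_m)$. The latter states are all diagonal in the Fock basis. By (8), their weights depend only on $N_1$ and are nondecreasing in it, whatever the value of $m$. The average therefore equals the sum of the $i$ largest eigenvalues of $\Lambda_{n,N}(e_n)$. It follows that
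$$S_{\min}(\Lambda_{n,N})=S(\Lambda_{n,N}(e_n)).$$
Averaging over $N$ gives $H(J|N,n)$. Together with (9) and (13), this proves the claim for $L=1$.

*The case $\nu\ge\tau$.* Here $\Phi$ can be implemented by heterodyning each mode and preparing $|\sqrt\tau z+w\rangle$. The variable $z$ is the measurement outcome, and $w$ is circular Gaussian with variance $\nu-\tau$. The map $\Lambda_{n,N}$ is proportional to $\Pi_N\Phi(\Pi_n\cdot\Pi_n)\Pi_N$, so it too is entanglement breaking. Fact B and the one-use result give (12).

*The case $\nu<\tau$.* By concavity, we can lower-bound the last term of (13) by conditioning also on the numbers $m^{(k)}$ of surviving photons. The conditional state is then an output of $\bigotimes_k\mathcal K_{m^{(k)},N^{(k)}}$.

A Stinespring isometry of $\mathcal K_{m,N}$ is
$$\psi\mapsto c\sum_{|r|=N-m}\frac{(a^\dagger)^r\psi}{\sqrt{r!}}\otimes|r\rangle,$$
with $c$ a normalizing constant. The complementary channel has matrix elements
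$$c^2\,\frac{\operatorname{tr}[\rho\,a^{r'}(a^\dagger)^r]}{\sqrt{r!\,r'!}}=c^2\int_{\mathbb C^M}\langle z|\rho|z\rangle\,\frac{\bar z^{\,r}z^{r'}}{\sqrt{r!\,r'!}}\,\frac{d^{2M}z}{\pi^M}.$$
Here we inserted the coherent-state resolution of the identity between $a^{r'}$ and $(a^\dagger)^r$. The right-hand side is a measure-and-prepare channel.

Minimum output entropies are attained on pure inputs. On such inputs, a channel and its complement have the same output entropy. Since complements tensorize, Facts B and A yield
$$S_{\min}\Big(\bigotimes_k\mathcal K_{m^{(k)},N^{(k)}}\Big)=\sum_kS\big(\mathcal K_{m^{(k)},N^{(k)}}(e_{m^{(k)}})\big).$$
The $k$th term has mean $H(J|m,N,n_k)=H(J|N,n_k)-\delta_{n_k}$. Substituting into (13) proves (12). ∎

For a sequence $s=(s_n)$, define the classical optimization problem
$$F[s](E)\triangleq\sup\big\{H(N)+\mathbb E\log d_N-\mathbb E\,s_n\big\}.\tag{14}$$
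The supremum is over laws of $n$ with mean at most $E$, and $N$ is generated from $n$ by (7).

**Theorem 1.** *For every $E>0$,*
$$F[S](E)\le C(E)\le F[S-\delta](E)+\gamma.\tag{15}$$

*Proof.* For the lower bound, draw $n$ from an admissible law and apply a Haar-random passive unitary to $e_n$, independently at each use. Each output commutes with $\hat N$, so the phase noise has no effect, and its entropy is $S_n$. The average output is $U(M)$-invariant. Since each $\mathcal V_N$ is irreducible, this average is $\sum_NP(N)\Pi_N/d_N$. Its entropy is $H(N)+\mathbb E\log d_N$, which proves the lower bound.

For the upper bound, let $\mathcal P$ be the average of $U_\theta(\cdot)U_\theta^\dagger$ under $Q_L$. This map removes all coherences between different sequences of total photon numbers. By covariance,
$$\mathcal P\circ\mathcal N_L=\Phi^{\otimes L}\circ\mathcal P .$$
The states $\sigma_x$ and $\mathcal P\sigma_x$ are the images of $P_{\theta^L}$ and $Q_L$ under the same map $\theta\mapsto U_\theta\Phi^{\otimes L}(\rho_x)U_\theta^\dagger$. Data processing and (2) therefore give
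$$S(\mathcal P\sigma_x)-S(\sigma_x)=D(\sigma_x\|\mathcal P\sigma_x)\le L\gamma.\tag{16}$$

Let $n_k$ and $N^{(k)}$ be the input and output counts at time $k$ under the ensemble. Then
$$\chi\le\sum_k\big(H(N^{(k)})+\mathbb E\log d_{N^{(k)}}\big)-\mathbb E\,S(\mathcal P\sigma_x)+L\gamma\tag{17}$$
$$\le\sum_k\big(H(N^{(k)})+\mathbb E\log d_{N^{(k)}}-\mathbb E[S_{n_k}-\delta_{n_k}]\big)+L\gamma\tag{18}$$
$$\le L\,F[S-\delta](E)+L\gamma.\tag{19}$$
Step (17) uses (16), subadditivity, and the fact that a state with count law $P(N)$ has entropy at most $H(N)+\mathbb E\log d_N$. For (18), write $\mathcal P\rho_x$ as a mixture of states with definite counts, and apply concavity and Lemma 1. For (19), note that the objective in (14) is concave in the law of $n$, and that the time-averaged law has mean at most $E$. ∎

**Corollary 1.** *Let the phases be independent and uniform. Then $C(E)=F[S](E)$ for every $E$ in each of the following cases:*

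1. *pure loss, $\nu=0$;*
2. *quantum-limited amplification, $\nu=\tau-1$;*
3. *entanglement-breaking noise, $\nu\ge\tau$;*
4. *a single mode, $M=1$.*

*For all $(\tau,\nu)$ and $M$, the quantity $F[S](E)$ is the one-use Holevo capacity.*

*Proof.* We have $\gamma=0$. Also $\delta_n=0$ in each case: $J$ is constant in the first, $m=n$ in the second, (10) applies in the third, and $J$ is absent in the fourth. The final claim follows from the proof of Theorem 1 with $L=1$. ∎

*Remarks.* Inequality (16) is the quantum counterpart of the first step of [14]. The same use of data processing underlies the converse of [3]. The fourth case of Corollary 1 is the known classical reduction.

### B. Asymptotic Behavior

Let $\alpha\triangleq M-\frac12$ and, for $v>0$,
$$\Psi(E,v)\triangleq\alpha\log\frac{\tau E}{\alpha}+\alpha+\log\frac{\Gamma(\alpha)}{\Gamma(M)}-\frac12\log(2\pi e\,v)-(M-1)g(\nu).\tag{20}$$

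**Theorem 2.** *As $E\to\infty$,*
$$C(E)=\Psi(E,\,2\nu+1-\tau)+\log2\pi-h_\theta+o(1),\tag{21}$$
$$C_{\rm coh}(E)=\Psi(E,\,2\nu+1)+\log2\pi-h_\theta+o(1).\tag{22}$$
*For every fixed $r\ge0$, product Gaussian inputs with one mode squeezed by $r$ achieve at least $\Psi(E,\kappa+\tau e^{-2r})+\gamma-o(1)$.*

*Proof.* See the Appendix. ∎

Thus the upper bound in (15) is tight at high energy for all parameter values. For one mode, (21) reads
$$C(E)=\frac12\log\frac{\tau E}{2\nu+1-\tau}+\log2\pi-h_\theta+o(1).\tag{23}$$

### C. Coherent states versus squeezed states

Subtracting (22) from (21) gives
$$\lim_{E\to\infty}\big\{C(E)-C_{\rm coh}(E)\big\}=\frac12\log\frac{2\nu+1}{2\nu+1-\tau}>0.\tag{24}$$
The limit depends on neither $M$ nor the phase statistics. Any phase noise with finite entropy rate, however weak, therefore makes coherent states suboptimal at sufficiently high energy. The squeezing advantage found in [7] persists at every level of loss and thermal noise. At high energy, non-Gaussian or entangled inputs add nothing to it.

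## IV. The Entanglement-Assisted Case

Define $C_{\rm ea}(E)$ as in (11), with $\chi$ replaced by the quantum mutual information $I(R;B^L)$. Here $B^L$ is the output, and $R$ purifies an input with mean total photon number at most $LE$. This quantity bounds the rates achievable with unlimited shared entanglement, and it is the assisted capacity when the phases are i.i.d. [19], [20].

**Theorem 3.** *For $M=1$, we have $C(E)\le C_{\rm ea}(E)\le F[S](E)+\gamma$. Consequently, $C_{\rm ea}(E)$ also has the expansion (23).*

*Proof.* Every ensemble can be prepared by measuring a purification of its average, so $C\le C_{\rm ea}$.

The derivation of (16) remains valid in the presence of $R$, and $\mathcal P$ does not decrease the entropy of $B^L$. For $M=1$, the map $\mathcal P$ turns $B^L$ into the classical count sequence $N^L$. Hence
$$I(R;B^L)\le I(R;N^L)+L\gamma .$$
Since $\mathcal P\circ\mathcal N_L=\Phi^{\otimes L}\circ\mathcal P$, the joint state of $R$ and $N^L$ can be produced by measuring the input counts $n^L$ and passing them through the memoryless channel (7). Therefore
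$$I(R;N^L)\le I(n^L;N^L)\le\sum_kI(n_k;N^{(k)})\le L\,F[S](E).$$
The last step uses $d_N=1$, $S_n=H(N|n)$, and concavity. The Appendix shows that $F[S](E)\le\Psi(E,\kappa)+o(1)$, which completes the proof. ∎

Without phase noise, the situation is different. On a pure-loss channel, assistance then adds $g(E)-g((1-\tau)E)$ to the capacity [19], and this tends to $\log\frac1{1-\tau}$.

## V. Numerical Results

The table evaluates the high-energy gain over coherent states, in bits per channel use. The third column is the optimal gain (24). The fourth is the gain that Theorem 2 guarantees with 10 dB of squeezing, that is, with $e^{-2r}=0.1$.

| $\tau$ | $\nu$ | Optimal gain | 10 dB squeezing |
|---|---|---|---|
| 0.1 | 0 | 0.08 | 0.07 |
| 0.5 | 0 | 0.50 | 0.43 |
| 0.9 | 0 | 1.66 | 1.20 |
| 0.9 | 0.1 | 1.00 | 0.81 |
| 2 | 1 | 0.79 | 0.66 |

For Wiener increments with standard deviation $6^\circ$, the term $\gamma$ is about $3.86$ bits. With $M=1$, $\tau=0.9$ and $\nu=0$, formula (23) then gives approximately $\frac12\log_2E+5.44$ bits. These figures are limits. We have not quantified the $o(1)$ terms, which depend on the phase statistics.

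## VI. Conclusions

Phase noise reduces the pre-log of an $M$-mode noisy Gaussian bosonic channel from $M$ to $M-\frac12$. We found the accompanying constant and showed that amplitude-squeezed product states attain it. For independent uniform phases, we also found the capacity at every energy in the quantum-limited and entanglement-breaking cases.

For $M\ge2$ and $\max\{0,\tau-1\}<\nu<\tau$, we do not know whether $\delta_n$ can be removed from Lemma 1. Removing it would extend Corollary 1 to all parameters. The map $\Lambda_{1,1}$ is a depolarizing channel, so a proof that works sector by sector would have to generalize King's additivity theorem [21]. Exact finite-energy formulas for $\gamma>0$ also remain open.

## Appendix: Proof of Theorem 2

### 1) Lower bound

Fix $r\ge0$ and set $\kappa_r=\kappa+\tau e^{-2r}$. For $t\ge0$, let $\psi_t$ be the squeezed vacuum with $\langle(a+a^\dagger)^2\rangle=e^{-2r}$, displaced by the real amplitude $t/\sqrt\tau$. Its mean photon number is $t^2/\tau+\sinh^2r$. The single-mode Gaussian channel maps $\psi_t$ to a state $\omega_t$. This is the displacement by $t$ of a centered Gaussian state $\omega_0$ with $\langle(a+a^\dagger)^2\rangle=\kappa_r$.

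Independently at each use, draw $T$ so that $T^2$ is Gamma distributed with shape $\alpha$ and scale
$$b=\tau(E-\sinh^2r)/\alpha .$$
Prepare $\psi_T$ in mode 1 and vacuum in the other modes, and apply a Haar-random passive unitary. This ensemble meets the energy constraint. For $r=0$, it consists of coherent states.

As in Theorem 1, the average output has entropy $L(H(N)+\mathbb E\log d_N)$. Given the input, we may undo the passive unitaries without changing the output entropy. Modes $2,\dots,M$ are then thermal, and hence unaffected by rotations. The first modes are in the state
$$\Omega=\mathbb E_\theta\Big[\bigotimes_ke^{j\theta_ka^\dagger a}\,\omega_{T_k}\,e^{-j\theta_ka^\dagger a}\Big].$$
Let $\mathcal P$ now denote dephasing of these $L$ modes. We have $S(\Omega)=S(\mathcal P\Omega)-D(\Omega\|\mathcal P\Omega)$ and
$$\mathbb E\,S(\mathcal P\Omega)=L\,H(N_1|T)\le L\,H(N|T).$$
The inequality holds because $N$ is $N_1$ plus an independent count. Consequently,
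$$\frac\chi L\ge I(T;N)+\mathbb E\log d_N-(M-1)g(\nu)+\frac1L\,\mathbb E\,D(\Omega\|\mathcal P\Omega).\tag{25}$$

*The first term.* Given $T=t>0$, let $V=(N-t^2)/t$. Undoing the displacement shows that $V$ has the law of the observable $a_1+a_1^\dagger+\hat N/t$ in a fixed Gaussian state. That state is $\omega_0$ tensored with $M-1$ thermal states. The moments of $V$ are thus polynomials in $1/t$. In particular, $\mathbb E V^2\to\kappa_r$ as $t\to\infty$, and $\mathbb E V^4$ is bounded for $t\ge1$. Moreover,
$$|\sqrt N-t|\le|V|,\qquad 0\le V-2(\sqrt N-t)=\frac{(\sqrt N-t)^2}{t}\le\frac{V^2}{t}.$$
It follows that $\mathbb E[(\sqrt N-t)^2\,|\,T=t]\to\kappa_r/4$.

This conditional mean is bounded over all $t\ge0$. For $t\ge1$, use $|\sqrt N-t|\le|V|$, and for $t<1$, use $(\sqrt N-t)^2\le N+t^2$. Since $T\to\infty$ in probability as $E\to\infty$, we obtain
$$\mathbb E(\sqrt N-T)^2\to\kappa_r/4.\tag{26}$$
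The Gaussian maximum-entropy bound on $h(T-\sqrt N)$ and the identity $h(T)=h(T^2)-\mathbb E\log(2T)$ now give
$$I(T;N)\ge h(T^2)-\tfrac12\mathbb E\log T^2-\tfrac12\log(2\pi e\,\kappa_r)-o(1).\tag{27}$$

*The second term.* We have $d_N\ge(N+1)^{M-1}/\Gamma(M)$. From $\log y\le y-1$,
$$\log T^2-\log(N+1)\le\frac{2|T-\sqrt N|}{\sqrt{N+1}}.$$
By (26), $N\to\infty$ in probability. The Cauchy–Schwarz inequality then shows that the right-hand side has mean $o(1)$. Thus
$$\mathbb E\log d_N\ge(M-1)\,\mathbb E\log T^2-\log\Gamma(M)-o(1).\tag{28}$$
The Gamma law satisfies
$$h(T^2)+(\alpha-1)\mathbb E\log T^2=\alpha\log b+\alpha+\log\Gamma(\alpha).$$
By (27) and (28), the first three terms of (25) therefore sum to at least $\Psi(E,\kappa_r)-o(1)$.

*The last term.* Heterodyne each mode of $\Omega$ and keep only the phase of the outcome. The result at time $k$ is
$$Y_k=\theta_k+\arg(T_k+\zeta_k)\pmod{2\pi},$$
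where the $\zeta_k$ are i.i.d. with the Husimi density of $\omega_0$. The same measurement on $\mathcal P\Omega$ has law $Q_L$. For every fixed integer $B\ge1$,
$$\mathbb E\,D(\Omega\|\mathcal P\Omega)\ge D(P_{Y^L}\|Q_L)\ge\lfloor L/B\rfloor\,D(P_{Y^B}\|Q_B).\tag{29}$$
The first inequality uses data processing and then convexity to average over $T^L$. The second uses stationarity and subadditivity of differential entropy.

Let $L\to\infty$, and then $E\to\infty$. Since $\arg(T_k+\zeta_k)\to0$ in probability, $P_{Y^B}$ converges weakly to $P_{\theta^B}$ on the torus. Relative entropy is lower semicontinuous, so the last term of (25) contributes at least $D(P_{\theta^B}\|Q_B)/B-o(1)$. By (2), this lower bound approaches $\gamma$ as $B\to\infty$.

We have proved the last assertion of Theorem 2. Taking $r=0$ gives the lower bound in (22). Letting $r\to\infty$ after $E\to\infty$ gives the lower bound in (21).

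### 2) Upper bound

We first record a standard consequence of the local limit theorem.

**Lemma 2.** *Let $\Sigma_n$ be a sum of $n$ i.i.d. integer-valued variables with finite variance $v$, whose support contains two consecutive integers. Then*
$$H(\Sigma_n)\ge\tfrac12\log(2\pi e\,nv)-o(1).$$

*Proof.* Let $p_n$ be the probability mass function of $\Sigma_n$, and let $\varphi$ be the standard normal density. Gnedenko's theorem [22, Ch. VII] states that, uniformly over integers $y$,
$$\sqrt{nv}\,p_n(y)-\varphi\big((y-\mathbb E\Sigma_n)/\sqrt{nv}\big)\to0 .$$
Hence $\sqrt{nv}\,p_n(\Sigma_n)$ is bounded and converges in law to $\varphi(Z)$, with $Z$ standard normal. Apply Fatou's lemma to its negative logarithm, and use $-\mathbb E\log\varphi(Z)=\frac12\log(2\pi e)$. ∎

The next lemma is the duality step. It follows [11], [13], [14], with a mixture taking the place of their escape-to-infinity argument.

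**Lemma 3.** *Consider a channel from $x\in\mathcal X\subset[0,\infty)$ to $N\in\mathbb N_0$ with $\mathbb E[N|x]=\tau x+M\nu$. Suppose that $s_x\ge0$ and that, for some $v>0$,*
$$s_x\ge\tfrac12\log(2\pi e\,v\tau x)+(M-1)g(\nu)-o(1),\qquad x\to\infty.\tag{30}$$
*Then, as $E\to\infty$,*
$$\sup_{\mathbb E x\le E}\big\{H(N)+\mathbb E\log d_N-\mathbb E\,s_x\big\}\le\Psi(E,v)+o(1).$$

*Proof.* Fix $\epsilon\in(0,1)$, put $b=\tau E/\alpha$, and choose the output law
$$q(N)=(1-\epsilon)\frac{d_N\,e^{-N/b}}{Z_b\sqrt{N+1}}+\epsilon\,2^{-(N+1)},$$
where $Z_b$ normalizes the first component. Since $d_N\sim N^{M-1}/\Gamma(M)$, comparison with an integral gives
$$Z_b=(1+o(1))\,\frac{\Gamma(\alpha)}{\Gamma(M)}\,b^\alpha.\tag{31}$$
As $H(N)\le-\mathbb E\log q(N)$, it suffices to bound the mean of
$$f(x)\triangleq\mathbb E\Big[\log\frac{d_N}{q(N)}\,\Big|\,x\Big]-s_x .$$

Keep only the first component of $q$. Jensen's inequality gives
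$$f(x)\le\log\frac{Z_b}{1-\epsilon}+\frac{\tau x+M\nu}{b}+\frac12\log(\tau x+M\nu+1)-s_x .$$
By (30), there is an $x_0$, independent of $E$, such that for $x\ge x_0$
$$f(x)\le\log\frac{Z_b}{1-\epsilon}+\frac{\tau x+M\nu}{b}-\frac12\log(2\pi e\,v)-(M-1)g(\nu)+\epsilon.\tag{32}$$

For $x<x_0$, keep only the second component and use $d_N\le(N+1)^{M-1}$. This bounds $f(x)$ by a constant independent of $E$. Since $Z_b\to\infty$, inequality (32) holds for every $x\in\mathcal X$ once $E$ is large enough.

Average (32), and use (31) and $(\tau E+M\nu)/b\to\alpha$. Letting $\epsilon\to0$ proves the lemma. ∎

*Arbitrary inputs.* By Theorem 1, it suffices to verify (30) for $s_n=S_n-\delta_n$ and $v=\kappa$. This sequence is nonnegative by (9) and (10).

By Section II-B, $N_1$ is the sum of one geometric variable and $n$ independent copies of a variable $X$. The variable $X$ equals $0$ with probability $1-\eta$, and otherwise equals one plus a geometric variable of mean $\nu$. Thus
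$$\mathbb E X=\tau,\qquad\mathbb E X^2=\tau(2\nu+1),\qquad\operatorname{Var}X=\tau\kappa .$$
Its support contains $\{0,1\}$ if $\eta<1$, and $\{1,2\}$ if $\eta=1$. Adding an independent variable cannot reduce entropy. Lemma 2 and (9) therefore show that $S_n$ satisfies (30) with $v=\kappa$. In particular, $F[S](E)\le\Psi(E,\kappa)+o(1)$, as used in Theorem 3.

It remains to show that $\delta_n\to0$. Let $t_i$ be the entropy of a sum of $i$ independent geometric variables of mean $\nu$, with $t_0=0$. The increment $t_i-t_{i-1}$ is the mutual information between the sum and its first summand. By data processing, it is nonincreasing in $i$. Also $t_i\le g(i\nu)$, because the geometric law maximizes entropy for a given mean. Since $J$ is independent of $m$,
$$\delta_n\le I(J;N|m,n)=\mathbb E[t_{m+M}-t_{m+1}]\le(M-1)\,\mathbb E\Big[\frac{g((m+1)\nu)}{m+1}\Big].$$
The quantity in the last expectation is at most $g(\nu)$ and vanishes as $m\to\infty$. As $m$ is binomial with parameters $(n,\eta)$ and $\eta>0$, we conclude that $\delta_n\to0$. Lemma 3 now gives the upper bound in (21).

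*Coherent inputs.* For a product of coherent states, $\mathcal P\sigma_x$ in (17) is a product state. Consider one factor, with input energy $x$, and rotate its displacement into mode 1. The factor is then a Fock-diagonal state of mode 1 tensored with $M-1$ thermal states. Its entropy is
$$s_x=H(N_1|x)+(M-1)g(\nu),$$
where $N_1$ is generated as above from a Poisson count $n$ of mean $x$. Repeating (17)–(19) bounds $C_{\rm coh}(E)-\gamma$ by the supremum in Lemma 3.

The variable $N_1$ is a sum of $\lfloor x\rfloor$ i.i.d. compound Poisson variables and an independent remainder. Each of the former has variance $\mathbb EX^2=\tau(2\nu+1)$, and its support contains $\{0,1\}$. Lemma 2 gives (30) with $v=2\nu+1$. Lemma 3 then yields the upper bound in (22). ∎

## References

[1] V. Giovannetti, R. García-Patrón, N. J. Cerf, and A. S. Holevo, "Ultimate classical communication rates of quantum optical channels," *Nature Photonics*, vol. 8, 2014.

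[2] V. Giovannetti, A. S. Holevo, and R. García-Patrón, "A solution of Gaussian optimizer conjecture for quantum channels," *Commun. Math. Phys.*, vol. 334, 2015.

[3] L. Lami and M. M. Wilde, "Exact solution for the quantum and private capacities of bosonic dephasing channels," *Nature Photonics*, vol. 17, 2023.

[4] P. Leviant, Q. Xu, L. Jiang, and S. Rosenblum, "Quantum capacity and codes for the bosonic loss-dephasing channel," *Quantum*, vol. 6, 2022.

[5] F. A. Mele, F. Salek, V. Giovannetti, and L. Lami, "Quantum communication on the bosonic loss-dephasing channel," *Phys. Rev. A*, vol. 110, 2024.

[6] Q. Zhuang, "Quantum-enabled communication without a phase reference," *Phys. Rev. Lett.*, vol. 126, 2021.

[7] M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia, and V. Giovannetti, "Squeezing-enhanced communication without a phase reference," *Quantum*, vol. 5, 2021.

[8] K. Łukanowski and M. Jarzyna, "Capacity of a lossy photon channel with direct detection," *IEEE Trans. Commun.*, vol. 69, 2021.

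[9] A. Lapidoth and S. M. Moser, "On the capacity of the discrete-time Poisson channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[10] A. Lapidoth, "On phase noise channels at high SNR," in *Proc. IEEE Inf. Theory Workshop*, 2002.

[11] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[12] M. Katz and S. Shamai, "On the capacity-achieving distribution of the discrete-time noncoherent and partially coherent AWGN channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[13] G. Durisi, A. Tarable, C. Camarda, and G. Montorsi, "On the capacity of MIMO Wiener phase-noise channels," in *Proc. Inf. Theory and Applications Workshop*, 2013.

[14] G. Durisi, A. Tarable, C. Camarda, R. Devassy, and G. Montorsi, "Capacity bounds for MIMO microwave backhaul links affected by phase noise," *IEEE Trans. Commun.*, vol. 62, 2014; arXiv:1401.3202.

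[15] E. H. Lieb and J. P. Solovej, "Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states," *Commun. Math. Phys.*, vol. 348, 2016.

[16] P. W. Shor, "Additivity of the classical capacity of entanglement-breaking quantum channels," *J. Math. Phys.*, vol. 43, 2002.

[17] K. Brádler, "An infinite sequence of additive channels: The classical capacity of cloning channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[18] J. S. Ivan, K. K. Sabapathy, and R. Simon, "Operator-sum representation for bosonic Gaussian channels," *Phys. Rev. A*, vol. 84, 2011.

[19] A. S. Holevo, *Quantum Systems, Channels, Information*, 2nd ed. De Gruyter, 2019.

[20] C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, "Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[21] C. King, "The capacity of the quantum depolarizing channel," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

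[22] V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.
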